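\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\RR{\mathbb R}
\def\CC{\mathbb C}
\def\ZZ{\mathbb Z}
\def\fa{\mathfrak a}\def\fb{\mathfrak b}\def\fc{\mathfrak c}
\def\fg{\mathfrak g}\def\fh{\mathfrak h}\def\fk{\mathfrak k}
\def\fl{\mathfrak l}\def\fm{\mathfrak m}\def\fn{\mathfrak n}
\def\fp{\mathfrak p}\def\fq{\mathfrak q}\def\fs{\mathfrak s}
\def\ft{\mathfrak t}\def\fu{\mathfrak u}\def\fz{\mathfrak z}
\def\Aut{\operatorname{Aut}}
\def\Ad{\operatorname{Ad}}
\def\ad{\operatorname{ad}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\qed{\hfill$\Box$\medskip}
\def\pf{\noindent{\bf Proof: }}

\newtheorem{theorem}{THEOREM}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Hyperbolic $n$-Dimensional Manifolds with\medskip\\
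Automorphism Group of Non-Compact\medskip\\
Dimension at Least $n$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}\small\sl
Let $M$ be a Kobayashi-hyperbolic $n$-dimensional manifold that is Stein or taut, $G$ a closed connected linear Lie group of its automorphisms, and $K\subset G$ a maximal compact subgroup. We show that if $\dim G/K>n$, then $M$ has a Siegel realization $\im w>\varphi(z)$. No transitivity is assumed, and the bound is optimal. If $\dim G/K=n$ and $M$ is simply connected, the only other possibility is an invariant domain in $G^{\CC}/K^{\CC}$. For every semisimple group without compact factors we find the least dimension of a manifold $M$ on which it acts almost effectively, and we show that the manifolds of that dimension are products of a bounded symmetric domain and an invariant domain in a complex crown.
\end{quotation}

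\setcounter{section}{-1}
\section{Introduction}

The holomorphic automorphisms of a connected Kobayashi-hyperbolic manifold $M$ of dimension $n$ form a real Lie group $\Aut(M)$ whose action is proper \cite{Ko}. How large must this group be in order to force $M$ into a standard form? Two kinds of answers are known. If $\Aut(M)$ is transitive, then $M$ is a Siegel domain, by the theorems of Vinberg, Gindikin and Piatetski-Shapiro \cite{VGP} and of Nakajima \cite{N}. If $\dim\Aut(M)\ge n^2-1$, then $M$ belongs to the explicit lists surveyed by Isaev in \cite{I2}; for homogeneous manifolds these have been continued down to $n^2-8$ (see \cite{Her}). On the other hand, every connected Lie group is the automorphism group of some hyperbolic Stein manifold \cite{W}, \cite{Kan}.

The longest of the lists is the one in \cite{I1}, where $n=2$ and $\dim\Aut(M)=3$. There the generic isotropy groups are finite, and the rigidity comes from the size of the orbits. This suggests measuring a closed connected subgroup $G\subset\Aut(M)$ by its {\it non-compact dimension} $\dim G/K$, where $K$ is a maximal compact subgroup. This number lies between $0$ and $2n$, and it equals $2n$ only for transitive groups. In this paper we prove that rigidity sets in exactly halfway, at $\dim G/K=n$.

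From now on {\it $M$ is connected, hyperbolic, and either Stein or taut}. This covers all bounded domains of holomorphy and all complete hyperbolic manifolds. Some condition of this kind is needed, as an example from \cite{I1} shows. A Lie group is called {\it linear} if it has a faithful finite-dimensional representation. By a {\it Siegel half-space} we mean a domain in a holomorphic principal $\CC$-bundle over a complex manifold that is given in local trivializations by
$$
\im w>\varphi(z),
$$
where $w$ is the fiber coordinate and $\varphi$ is a real-valued plurisubharmonic function. Our main results are the following.

\begin{itemize}
\item If $G$ is linear and $\dim G/K>n$, then $M$ is a Siegel half-space, on which a cocompact subgroup of $G$ acts by maps affine in $w$ (Theorem \ref{large}, which also has a version for non-linear groups).
\item If $G$ is linear, $\dim G/K=n$ and $M$ is simply connected, then $M$ is either a Siegel half-space or an invariant neighborhood of $G/K$ in $G^{\CC}/K^{\CC}$ (Theorem \ref{critical}).
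\item If a semisimple group acts on $M$ with discrete kernel, then $n$ is at least the complex dimension of the Hermitian part of its symmetric space plus the real dimension of the remaining part. The bound is sharp for groups without compact factors, and we describe the extremal manifolds (Theorem \ref{semisimple}). For instance, $SO_{p,q}(\RR)^0$ with $p,q\ge3$ cannot act non-trivially on a bounded domain in $\CC^n$ with $n<pq$.
\end{itemize}

All three rest on an alternative for solvable groups (Theorem \ref{solvable}): either some orbit is totally real, or the flow of some non-trivial one-parameter subgroup is defined, on the whole of $M$, for all times in the upper half-plane. As a by-product we obtain, in every dimension, a dichotomy for contractible manifolds with a real hypersurface orbit (Corollary \ref{cohom}). We do not classify the functions $\varphi$ that occur, and for transitive groups the results of \cite{VGP}, \cite{N} are more precise than ours.

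In Section \ref{flows} we collect facts about complex flows, and in Section \ref{examples} we give examples that test the hypotheses. In Section \ref{complexified} we show that, in the absence of half-plane flows, the complexified action has a global polar decomposition $g\exp(iX)$, in which $|X|$ is bounded linearly by the logarithm of a radius of convergence. In Section \ref{solv} we apply this bound to a vector field with a zero. The radius of convergence of its flow decays at most exponentially, so $X$ grows at most linearly in time, and this places strong restrictions on the Lie algebra. Section \ref{real} treats the case $\dim G/K=n$ and the applications.

Several ingredients come from earlier work. The plurisuperharmonicity of lifetimes is due, for Stein manifolds, to Forstneri\v c \cite{Fo}. The convexity of invariant plurisubharmonic functions and the role of the spectrum of $\ad X$ go back to Loeb \cite{L}, and our polar decomposition is an analogue of Heinzner's orbit convexity for compact groups \cite{Hei}. Proper $\RR$-actions on hyperbolic Stein surfaces were globalized and classified in \cite{MO}, \cite{IT}; for $\RR^{n-1}$- and $\RR^n$-actions see \cite{G}. Our arguments with invariant cones are in the style of \cite{V}. The crown was introduced in \cite{AG}. That the Iwasawa group has totally real orbits in it, and that it is maximal among invariant hyperbolic Stein domains in $G^{\CC}/K^{\CC}$, was shown in \cite{Hu}, \cite{FH}. In those results the ambient space is given, whereas here it has to be constructed.

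\section{Initial Facts about Complex Flows}\label{flows}

We use the assumption that $M$ is Stein or taut through the following property, which is classical for Stein manifolds and is proved in \cite{Fu} for taut ones:
\smallskip

\noindent{\bf (H)} {\sl If $D\subset D'$ are domains in $\CC^N$ and all holomorphic functions on $D$ extend to $D'$, then all holomorphic maps $D\to M$ extend to $D'$.}
\smallskip

Let $\fg$ be a subalgebra of the Lie algebra of $\Aut(M)$, regarded as an algebra of complete holomorphic vector fields. Since $M$ contains no entire curves, $\fg\cap i\fg=0$, and so $\fg^{\CC}$ is an algebra of vector fields as well. For $Z\in\fg^{\CC}$ we write $\exp Z$ for the time-one map of $Z$, wherever it exists. Push-forward by a map $f$ is denoted by $\Ad f$, and the sign of the bracket is chosen so that $\Ad(\exp Z)=e^{\ad Z}$. Isotropy subgroups of $\Aut(M)$ are compact, hence
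\begin{equation}\label{elliptic}
\hbox{if $X\in\fg$ has a zero, then $\ad X$ is semisimple.}
\end{equation}

For $X\in\fg$ and $y\in M$ let $\tau_X(y)\in(0,\infty]$ be the forward lifetime of $y$ under the field $iX$. Then $\exp(wX)y$ is defined and holomorphic in $(w,y)$ for $-\tau_{-X}(y)<\im w<\tau_X(y)$. The {\it compression cone} of $\fg$ is
$$
C(\fg):=\{X\in\fg:\tau_X\equiv\infty\}.
$$

\begin{lemma}\label{lifetime}\sl
(i) The function $\tau_X$ is plurisuperharmonic or identically $\infty$. In particular, if $\tau_X=\infty$ on a non-empty open set, then $X\in C(\fg)$.

\noindent(ii) If $\tau_X(x)>1$ for some $x$, then every real eigenvalue $\lambda$ of $\ad X$ satisfies $|\lambda|<\pi$.
\end{lemma}

\pf (i) The function $\tau_X$ is positive and lower semicontinuous. Let $p$ be a holomorphic map into $M$ from a neighborhood of the closed unit disk $\overline\Delta$, and let $h$ be a polynomial with $0<\im h<\tau_X\circ p$ on $\partial\Delta$. The map $(s,\zeta)\mapsto\exp(sh(\zeta)X)p(\zeta)$ is holomorphic near $(\{0\}\times\overline\Delta)\cup([0,1]\times\partial\Delta)$. By (H) it extends to a neighborhood of $[0,1]\times\overline\Delta$, and the extension satisfies the same differential equation in $s$. Hence $\tau_X(p(0))>\im h(0)$, which gives the mean value inequality.

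(ii) Suppose that $[X,Y]=\lambda Y$ with $Y\in\fg\setminus\{0\}$ and $|\lambda|\ge\pi$. The function $u(w):=\tau_Y(\exp(wX)x)$ is defined near the strip $0\le\im w\le1$ and satisfies $u(w+s)=e^{\lambda s}u(w)$ for $s\in\RR$. On the strip $0<\im w<\pi/|\lambda|$ compare it with the harmonic function $v(w):=e^{\lambda\re w}\sin(|\lambda|\im w)$. The ratio $u/v$ depends only on $\im w$, is lower semicontinuous, and tends to $\infty$ at both edges. If $u\not\equiv\infty$, it therefore attains a finite minimum $c$. The minimum principle then gives $u\equiv cv$, which is absurd. Thus $\tau_Y(x)=\infty$, and likewise $\tau_{-Y}(x)=\infty$. The entire curve $\zeta\mapsto\exp(\zeta Y)x$ is constant, so $Y(x)=0$. But $\ad Y$ is nilpotent and non-zero, contrary to (\ref{elliptic}).\qed

The next two statements do not use (H). Let ${\bf G}$ be the simply connected complex Lie group with Lie algebra $\fg^{\CC}$; it acts on $M$ locally.

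\begin{lemma}\label{perturb}\sl
Let $\gamma_j:[0,T]\to{\bf G}$ be piecewise smooth paths that start at the identity and converge uniformly to $t\mapsto\exp(itX)$, where $X\in\fg$. Suppose that the flows $f_{j,t}$ of the time-dependent fields $\dot\gamma_j\gamma_j^{-1}$ exist on an open set $U\subset M$ for $0\le t\le T$. Then $\tau_X>T$ on $U$.
\end{lemma}

\pf Fix $y\in U$ and put $c_j(t):=\gamma_j(t)^{-1}\exp(itX)$. For large $j$ the points $c_j(t)y$ are defined by the local action and lie in $U$. Since $\Ad f_{j,t}=\Ad\gamma_j(t)$ on $\fg^{\CC}$, the curve $t\mapsto f_{j,t}(c_j(t)y)$ is an integral curve of $iX$.\qed

\begin{proposition}\label{cone}\sl
The set $C:=C(\fg)$ is a closed convex cone that contains no line and is invariant under inner automorphisms. If $C\ne0$, then $C$ contains either a non-zero element of the center $\fz$ of the nilradical of $\fg$, or a non-zero nilpotent element of a simple ideal of Hermitian type.
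\end{proposition}

\pf Invariance is clear, and $C\cap(-C)=0$ by hyperbolicity. Closedness follows from Lemma \ref{perturb} with $U=M$. So does convexity, because by Trotter's formula $\exp(it(X+Y))$ is a uniform limit of paths that move alternately in the directions $iX$ and $iY$. Some linear functional is positive on $C\setminus\{0\}$, and therefore
\begin{equation}\label{average}
\hbox{averaging over a compact group that preserves $C$ preserves $C\setminus\{0\}$.}
\end{equation}
In particular, a non-compact simple ideal that meets $C\setminus\{0\}$ is of Hermitian type.

If $X\in C$, $\ad Y$ is nilpotent and $[Y,X]\ne0$, then the leading coefficient of the polynomial $e^{t\ad Y}X$ gives a non-zero element $(\ad Y)^kX\in C$ with $k\ge1$. If $C$ does not centralize the nilradical, repeated use of this remark produces a non-zero element of $C\cap\fz$. Suppose that $C$ does not centralize some non-compact simple ideal $\fl$. Since $\fl$ is spanned by nilpotent elements, the remark produces a non-zero element of $C\cap\fl$. It is a limit of positive multiples of $t^{-k}e^{t\ad Y}X$ with a fixed factor, so it is nilpotent.

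In the remaining case $C$ lies in the centralizer $\fc$ of the nilradical and of all non-compact simple ideals. The ideal $\fc$ has radical $\fz$, which is central in it. Hence $\fc=\fz\oplus[\fc,\fc]$, where $[\fc,\fc]$ is a semisimple ideal of $\fg$, necessarily compact. Now (\ref{average}) gives $C\cap\fz\ne0$.\qed

\begin{proposition}\label{halfspace}\sl
Suppose that $X\in C(\fg)$ generates a closed non-compact subgroup of $\Aut(M)$. Then $M$ is equivalent to a Siegel half-space in which $X=\partial/\partial w$. Every automorphism that preserves the line $\RR X$ acts by maps affine in $w$.
\end{proposition}

\pf The real flow of $X$ is free and proper. In particular $X$ has no zeros, so $\tau_{-X}<\infty$ everywhere by hyperbolicity. Since $\tau_{-X}(\exp(wX)y)=\tau_{-X}(y)+\im w$, each complex trajectory $w\mapsto\exp(wX)y$ is an injective immersion of the half-plane $\im w>-\tau_{-X}(y)$.

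We claim that if $y_j$ and $y_j'=\exp(w_jX)y_j$ both converge in $M$, then $w_j$ is bounded. We may assume that $\im w_j\ge0$. The Kobayashi--Royden length of $X(y_j')$ is at most $1/\im w_j$, so $\im w_j$ is bounded by hyperbolicity. Then $\re w_j$ is bounded by properness.

By the claim, the relation of lying on one complex trajectory is closed. Together with injectivity, the claim also shows that a small complex hypersurface transversal to $X$ meets each trajectory at most once. Hence the trajectories form a Hausdorff complex manifold, onto which $M$ submerses. A local holomorphic section $\sigma$ gives coordinates $(z,w)\mapsto\exp(wX)\sigma(z)$ on the set $\im w>-\tau_{-X}(\sigma(z))$, and changing $\sigma$ adds to $w$ a holomorphic function of $z$. The function $-\tau_{-X}\circ\sigma$ is plurisubharmonic by Lemma \ref{lifetime}. The last statement is clear.\qed

We will also need the following decomposition. A connected linear Lie group is a semidirect product of a reductive group with compact center and a simply connected solvable normal subgroup \cite[Chapter XVIII]{Ho}. With the Iwasawa decomposition this gives
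\begin{equation}\label{KS}
G=KS,\qquad K\cap S=\{e\},
\end{equation}
where $K$ is maximal compact and $S$ is closed, simply connected and solvable. All non-trivial one-parameter subgroups of $S$ are closed and non-compact.

\section{Examples}\label{examples}

\noindent{\bf (1)} Let $n\ge2$. On the tube over the convex domain
$$
\{y\in\RR^n:y_1>0,\dots,y_n>0,\ y_1\cdots y_n>1\}
$$
the real translations and the positive diagonal matrices of determinant $1$ generate an intransitive group with $\dim G/K=2n-1$. This tube is a Siegel half-space, as are the tubes with convex base among the domains $R_{b,s,t}$ and $U_{s,t}$ of \cite{I1}.
\medskip

\noindent{\bf (2)} On the tube over the unit ball of $\RR^n$, $n\ge2$, the group $G=SO_n(\RR)\ltimes\RR^n$ acts with $\dim G/K=n$. Here $C(\fg)=0$ by Proposition \ref{cone} and (\ref{average}). More generally, every connected Lie group of dimension $n\ge2$ is the automorphism group of an $n$-dimensional hyperbolic Stein manifold \cite{Kan}. For the group of example {\bf (4)} below, this manifold has $\dim G/K=n$ and is not a Siegel half-space. So the inequality $\dim G/K>n$ cannot be weakened.
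\medskip

\noindent{\bf (3)} Let $G=KAN$ be semisimple and linear, and let $x_0$ be the base point of $G^{\CC}/K^{\CC}$. The {\it crown} of $G/K$ is
$$
\Xi(G/K):=G\exp\bigl(i\{X\in\fa:|\alpha(X)|<\pi/2\hbox{ for all roots }\alpha\}\bigr)x_0.
$$
It is a hyperbolic Stein domain of dimension $\dim G/K$. By results of Barchini and Huckleberry (see \cite[Section 2]{FH}),
\begin{equation}\label{iwasawa}
\hbox{$\Xi(G/K)$ is the connected component of $x_0$ in }\bigcap_{g\in G}gA^{\CC}N^{\CC}x_0.
\end{equation}
The domains $\Omega_t$ of \cite{I1} are invariant subdomains of the crown of the hyperbolic plane.
\medskip

\noindent{\bf (4)} The tubes $V_{b,s,t}\subset\CC^2$ of \cite{I1} have a base bounded by two logarithmic spirals. They are hyperbolic, and their automorphism group is $\RR\ltimes\RR^2$, with $\RR$ acting by spiral similarities. Thus $\dim G/K=3>n$, while $C(\fg)=0$ by Proposition \ref{cone}. So hyperbolicity alone does not suffice for our results.
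\medskip

\noindent{\bf (5)} The domain $\{(z,w)\in\CC^{n-1}\times\CC:0<|w|<e^{-|z|^2}\}$ is hyperbolic and Stein. A non-linear quotient $G$ of the Heisenberg group acts on it, with $\dim G/K=2n-2$. The cone $C(\fg)$ is a ray that generates the rotations in $w$. So for non-linear groups Proposition \ref{halfspace} need not apply to any element of the cone.

\section{Complexified Orbits}\label{complexified}

In this section $G\subset\Aut(M)$ is a closed connected subgroup with Lie algebra $\fg$. Fix $x\in M$ and let $\Omega=\Omega_x$ be the set of germs at $x$ of all compositions
$$
\exp Z_k\circ\dots\circ\exp Z_1,\qquad Z_j\in\fg^{\CC},
$$
that are defined at $x$. The fields in $\fg^{\CC}$ are determined by their jets of some finite order at any given point. Hence for $\omega\in\Omega$ the map $Z\mapsto\exp(Z)\omega$ is injective near $0\in\fg^{\CC}$. By the local action of ${\bf G}$, these maps form a holomorphic atlas. Thus $\Omega$ is a connected complex manifold; it is Hausdorff because the jets of $\omega$ depend continuously on $\omega$. The group $G$ acts on $\Omega$ from the left, and $\Omega_{\omega(x)}=\Omega_x\omega^{-1}$.

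The set $\{\omega(x):\omega\in\Omega\}$ is called the {\it leaf} of $x$, and the leaves partition $M$. Put $\fh_x:=\{Z\in\fg^{\CC}:Z(x)=0\}$. Each $\Ad\omega$ is an automorphism of $\fg^{\CC}$ that takes $\fh_x$ to $\fh_{\omega(x)}$, so the evaluation map $\omega\mapsto\omega(x)$ has constant rank. It follows that
$$
H:=\{\omega\in\Omega:\omega(x)=x\}
$$
is a Lie group with Lie algebra $\fh_x$. It acts freely on $\Omega$ from the right. If $\fg^{\CC}$ spans the tangent space at every point, then $M$ is a single leaf and evaluation is a principal $H$-bundle $\Omega\to M$. Note also that the orbit $Gx$ is totally real if and only if $\fh_x$ is the complexification of the isotropy algebra $\fg_x$.

Choose coordinates centered at $x$ that cover a neighborhood of the closed unit ball, and let $B_r$ be the coordinate ball of radius $r$. Let $R(\omega)$ be the largest $r\le1$ such that $\omega$ extends to a holomorphic map $B_r\to M$. Similarly, for a non-constant holomorphic germ $p:(\CC,0)\to(M,x)$, let $R_p(\omega)$ be the radius of the largest disk about $0$ to which $\omega\circ p$ extends as a map into $M$. This radius is finite by hyperbolicity. Set
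$$
\rho:=-\log R,\qquad\rho_p:=-\log R_p.
$$
These functions are $G$-invariant. If $f$ extends $\omega$, then for small $Z$ the map $\exp(Z)\circ f$ extends $\exp(Z)\omega$ to a slightly smaller ball. Hence $\rho$, and likewise $\rho_p$, is upper semicontinuous. Moreover, $\rho$ is continuous: if $\omega'$ is close to $\omega$, then $\omega=\omega'\exp Z$ with $Z$ small, and $\exp Z$ is uniformly close to the identity on $B_1$.

A {\it segment} is a curve in $\Omega$ of the form $t\mapsto\exp(itX)\omega$, $0\le t\le1$, with $X\in\fg$.

\begin{lemma}\label{convex}\sl
The functions $\rho$ and $\rho_p$ are convex along segments.
\end{lemma}

\pf The function $r(w):=R(\exp(wX)\omega)$ is defined on a strip and depends only on $\im w$. The map $(w,z)\mapsto\exp(wX)\omega(z)$ extends holomorphically to the Hartogs domain $\{|z|<r(w)\}$. By Hartogs' theorem, all holomorphic functions on this domain extend to $\{|z|<\hat r(w)\}$, where $-\log\hat r$ is the largest subharmonic minorant of $-\log r$. Since $\hat r\le1$, property (H) and the definition of $R$ give $\hat r=r$. Thus $-\log r$ is subharmonic, that is, convex in $\im w$. The same argument applies to $\rho_p$.\qed

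Fix a norm on $\fg$ and consider the open star-shaped set
$$
\fu:=\{X\in\fg:\tau_X(x)>1\}.
$$

\begin{proposition}\label{polar}\sl
Assume that $C(\fg)=0$. Then:

\noindent(i) there is a constant $a$ such that $|X|\le a\bigl(1+\rho(\exp iX)\bigr)$ for all $X\in\fu$;

\noindent(ii) the map $E:G\times\fu\to\Omega$, $(g,X)\mapsto g\exp(iX)$, is a real-analytic diffeomorphism.
\end{proposition}

\pf Since $\rho(\hbox{id})=0$, Lemma \ref{convex} gives
\begin{equation}\label{star}
\rho(\exp itX)\le t\,\rho(\exp iX),\qquad X\in\fu,\ 0\le t\le1.
\end{equation}
So all the germs $\exp(itX)$ extend to $B_r$, where $r=R(\exp iX)$. The extensions satisfy the differential equation of the flow, and therefore
\begin{equation}\label{ball}
\tau_X>1\quad\hbox{on }B_{R(\exp iX)}.
\end{equation}

If (i) fails, there are $X_j\in\fu$ with $|X_j|\to\infty$, $\rho(\exp iX_j)/|X_j|\to0$ and $X_j/|X_j|\to X\ne0$. Fix $T>0$. By (\ref{star}) and (\ref{ball}), for large $j$ the flow of $iX_j/|X_j|$ exists on $B_{1/2}$ up to time $T$. Lemma \ref{perturb} gives $\tau_X>T$ on $B_{1/2}$. As $T$ is arbitrary, $X\in C(\fg)$ by Lemma \ref{lifetime}. This contradiction proves (i).

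Each set $\{X\in\fu:\rho(\exp iX)\le c\}$ is bounded by (i), and it is closed in $\fg$ by (\ref{ball}) and Lemma \ref{perturb}. Suppose that $E(g,X)$ stays in a compact subset of $\Omega$. Then $X$ stays in a compact subset of $\fu$, and $g(\exp(iX)x)$ stays in a compact subset of $M$. Since $G$ acts properly, $g$ stays in a compact set. Thus $E$ is proper.

In the right-invariant frame, the derivative of $\exp(iX)$ in the direction $Y\in\fg$ is $\frac{e^{i\ad X}-1}{\ad X}Y$. Its imaginary part is $\frac{\sin\ad X}{\ad X}Y$. Hence $dE$ is singular only where $\ad X$ has an eigenvalue in $\pi\ZZ\setminus\{0\}$, and this is excluded by Lemma \ref{lifetime}. So $E$ is a covering map.

Finally, let $E(g,X)=\hbox{id}$. Then $g^{-1}=\exp(iX)$ near $x$, so $g$ preserves $X$. It follows that $kX\in\fu$ and $\exp(ikX)=g^{-k}$ for all $k\ge1$. Since $\rho(g^{-k})=0$, part (i) gives $X=0$, and then $g=e$. So the covering has one sheet.\qed

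The following fixed point property is needed only in Section \ref{real}.

\begin{proposition}\label{fixed}\sl
Assume that $C(\fg)=0$, and let $L\subset H$ be a compact subgroup. Then there is $\omega\in\Omega$ such that $\omega L\omega^{-1}$ consists of germs of elements of the isotropy subgroup $G_{\omega(x)}$.
\end{proposition}

\pf By Proposition \ref{polar}, applied at the point $\omega(x)$, every $\omega\in\Omega$ is joined to every $G$-orbit in $\Omega$ by a segment. In addition, the germs $g\exp(iX)\omega$ with $X$ small fill a neighborhood of $\omega$. The inequality
$$
\rho_p(\exp(iX)\omega)\ge2\rho_p(\omega)-\rho_p(\exp(-iX)\omega)
$$
then shows that the upper semicontinuous function $\rho_p$ is continuous.

Call a subset of $\Omega$ {\it convex} if it contains every segment whose ends it contains. Right translations by $L$ take segments to segments. Consider the non-empty closed convex sets that are invariant under $G$ and $L$ and compact modulo $G$. For large $c$, the set $\{\omega:\rho(\omega k)\le c\hbox{ for all }k\in L\}$ is one of them. By Zorn's lemma there is a minimal such set $Q$.

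Let $f$ be a continuous $G$-invariant function that is convex along segments. The set where $\int_Lf(\omega k)\,dk$ attains its minimum on $Q$ belongs to our family, so this average is constant on $Q$. All the functions being averaged are convex, hence $f$ is affine along every segment in $Q$. Taking $f=\rho_p$ and $f=e^{\rho_p}$, we see that every $R_p$ is constant along such segments.

Suppose that $Q$ contains a segment $\exp(itX)\omega$ with $X\ne0$. Put $y:=\omega(x)$ and $p:=\omega^{-1}\circ q$, where the germ $q:(\CC,0)\to(M,y)$ is chosen as follows. If $X(y)\ne0$, take $q(\zeta):=\exp(\zeta X)y$. Then
$$
R_p(\exp(itX)\omega)=\min\{\tau_X(y)-t,\ \tau_{-X}(y)+t\}.
$$
If $X(y)=0$, then $X$ is linear and skew-Hermitian in suitable coordinates at $y$. Let $q$ parametrize an eigenline with eigenvalue $i\theta\ne0$. Then $\exp(itX)q(\zeta)=q(e^{-\theta t}\zeta)$, so $R_p(\exp(itX)\omega)=e^{\theta t}R_p(\omega)$. In both cases $R_p$ is not constant, a contradiction.

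Therefore $Q$ is a single orbit $G\omega$, and $\omega L\subset G\omega$.\qed

\section{Orbits of Solvable Groups}\label{solv}

In this section we prove the alternative for solvable groups and apply it to the case $\dim G/K>n$.

\begin{theorem}\label{solvable}\sl
Let $M$ be a hyperbolic manifold that is Stein or taut, and let $S\subset\Aut(M)$ be a closed connected solvable subgroup with Lie algebra $\fs$. If $C(\fs)=0$, then every leaf of $S$ contains a totally real $S$-orbit. If in addition $S$ is simply connected, then all $S$-orbits are totally real.
\end{theorem}

\pf We use Section \ref{complexified} with $G=S$. For $Z\in\fs^{\CC}$ let $\fs(Z)\subset\fs$ be the subalgebra generated by $\re Z$ and $\im Z$. The main step is the following lemma.

\begin{lemma}\label{move}\sl
If $Z\in\fh_x$, then there is $\omega\in\Omega_x$, composed of flows of fields in $\fs(Z)^{\CC}$, such that the real and imaginary parts of $\Ad(\omega)Z$ both vanish at $\omega(x)$.
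\end{lemma}

\pf Write $Z=A+iB$ with $A,B\in\fs$. We use induction on $\dim\fs(Z)$, for all points $x$ at once. If $[A,B]=0$, then $Z$ vanishes along the image of the map $s+it\mapsto\exp(sA+tB)x$. So this map is holomorphic on $\CC$, hence constant, and we can take $\omega=\hbox{id}$.

Now let $\fn:=[\fs(Z),\fs(Z)]\ne0$. Since $Z(x)=0$, the germ $\exp(\zeta Z)$ is defined for all $\zeta\in\CC$. By Proposition \ref{polar},
$$
\exp(\zeta Z)=g(\zeta)\exp(iX(\zeta)),
$$
where $g(\zeta)\in S$ and $X(\zeta)\in\fu$ are real-analytic on $\CC$. On $B_1$ we have $|Z(z)|\le b|z|$ for some $b$, so Gronwall's inequality gives $\rho(\exp\zeta Z)\le b|\zeta|$. Therefore
\begin{equation}\label{linear}
|X(\zeta)|\le a(1+b|\zeta|).
\end{equation}
For small $\zeta$ the decomposition takes place in the local Lie group with algebra $\fs(Z)^{\CC}$. By analyticity, $X(\zeta)\in\fs(Z)$ for all $\zeta$, and $X(\zeta)$ can be found modulo any ideal of $\fs(Z)$ by a computation near the identity of the quotient group. In particular, $X(\zeta)\equiv\im(\zeta Z)$ modulo $\fn$.

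Let $\fm$ be maximal among the ideals of $\fs(Z)$ properly contained in $\fn$, and put
$$
\fq:=\fs(Z)/\fm,\qquad V:=\fn/\fm=[\fq,\fq].
$$
By Lie's theorem the irreducible module $V$ can be identified with $\RR$ or $\CC$ in such a way that each $Y\in\fs(Z)$ acts as multiplication by a scalar $\alpha(Y)$. Here $\alpha$ is real-linear and vanishes on $\fn$, so $V$ is abelian. The element $X(\zeta)$ acts on $V$ by the scalar $\alpha(\im(\zeta Z))$, which by Lemma \ref{lifetime}(ii) never equals $\pi$. Thus the real-linear map $\zeta\mapsto\alpha(\im(\zeta Z))$ from $\CC$ to $\CC$ is not onto, and it has a non-trivial kernel. Multiplying $Z$ by a non-zero constant, we may assume that $\alpha(B)=0$.

We now compute in $\fq$, keeping the same letters for the images. The subspace $\fb:=\RR B+V$ is an abelian ideal, and $[A,B]\ne0$ since $\fq$ is not abelian. For real $t$ the path $c(t):=\exp(-tA)\exp(tZ)$ satisfies $\dot cc^{-1}=ie^{-t\ad A}B\in i\fb$. Hence
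$$
X(t)=\int_0^te^{-s\ad A}B\,ds.
$$
If $\alpha(A)=0$, then $X(t)=tB-\frac12t^2[A,B]$, contrary to (\ref{linear}). So the operator $D:=\ad A|_V$ is invertible. Put $W:=D^{-1}[A,B]\ne0$ and $B_0:=B-W$. Then $[A,B_0]=0$ and
$$
X(t)=tB_0+D^{-1}(1-e^{-tD})W.
$$
Since (\ref{linear}) holds for both signs of $t$, the number $\alpha(A)$ is purely imaginary. For $t_0:=\pi/|\alpha(A)|$ we therefore have $e^{-t_0D}=-1$.

Consider the element $Y:=X(t_0)/2$ of $\fu\cap\fs(Z)$. The field $Z':=e^{i\ad Y}Z\in\fs(Z)^{\CC}$ vanishes at the point $\exp(iY)x$. In $\fq$ we have $Y=\frac12t_0B_0+D^{-1}W\in\fb$, so $[Y,A]=-W$, $[Y,\fb]=0$, and
$$
Z'=A+iB-iW=A+iB_0.
$$
Thus $\fs(Z')$ has abelian image in $\fq$, and it is a proper subalgebra of $\fs(Z)$. The induction hypothesis, applied to $Z'$ at $\exp(iY)x$, finishes the argument.\qed

We return to the theorem. In a given leaf choose a point $x$ whose isotropy algebra $\ft:=\fs_x$ has maximal dimension. The algebra $\ft$ generates a torus, so $\fh_x$ is spanned by weight vectors of $\ft$. Suppose that one of them, $Z$, is not in $\ft^{\CC}$. Take $\omega$ from Lemma \ref{move} and put $Z':=\Ad(\omega)Z$.

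If the weight of $Z$ is non-zero, then $Z$ and $Z'$ lie in $[\fs,\fs]^{\CC}$. So $\re Z'$ and $\im Z'$ act nilpotently on $\fs$, and by (\ref{elliptic}) they are central. Then $Z$ is central, a contradiction.

If the weight is zero, then $\fs(Z)$ commutes with $\ft$, so $\Ad\omega$ fixes $\ft$ pointwise. Hence $\fs_{\omega(x)}^{\CC}$ contains both $\ft$ and the element $Z'\notin\ft^{\CC}$. This contradicts the choice of $x$.

Thus $\fh_x=\ft^{\CC}$, and the orbit $Sx$ is totally real. If $S$ is simply connected, it has no non-trivial compact subgroups, so every point can serve as $x$.\qed

\begin{theorem}\label{large}\sl
Let $M$ be an $n$-dimensional hyperbolic manifold that is Stein or taut. Let $G\subset\Aut(M)$ be a closed connected subgroup with maximal compact subgroup $K$, and suppose that $\dim G/K>n$.

\noindent(i) If the quotient of $G$ by its radical has finite center, then $C(\fg)$ contains a non-zero element of the center of the nilradical or of a simple ideal of Hermitian type.

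\noindent(ii) If $G$ is linear, then $M$ is holomorphically equivalent to a Siegel half-space, on which a closed cocompact solvable subgroup of $G$ acts by maps affine in $w$.
\end{theorem}

\pf (i) Let $R$ be the radical of $G$, $K_R$ a maximal compact subgroup of $R$, and $S$ the preimage in $G$ of an Iwasawa subgroup $AN$ of $G/R$. The group $S$ is closed, connected and solvable, and its compact subgroups lie in $R$. So every $S$-orbit has dimension at least
$$
\dim AN+\dim R/K_R=\dim G/K>n,
$$
and no orbit is totally real. By Theorem \ref{solvable}, $C(\fs)\ne0$, and Proposition \ref{cone} applies.

(ii) Take $S$ from (\ref{KS}). It acts freely and has dimension greater than $n$, so again $C(\fs)\ne0$. By Proposition \ref{cone}, $C(\fs)\cap\fz\ne0$, where $\fz$ is the center of the nilradical of $\fs$. The group $S$ acts on $\fz$ by commuting linear maps that preserve this cone. By the Perron--Frobenius theorem for cones they have a common eigenvector $X$ in it. It remains to apply Proposition \ref{halfspace} to $X$.\qed

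\section{Totally Real Orbits of Maximal Dimension}\label{real}

We now turn to the case $\dim G/K=n$. For a linear group $G$ we denote by $G^{\CC}\supset G$ its universal complexification.

\begin{theorem}\label{critical}\sl
Let $M$ be a simply connected $n$-dimensional hyperbolic manifold that is Stein or taut. Let $G\subset\Aut(M)$ be a closed connected linear subgroup with $\dim G/K=n$. Then either $M$ is equivalent to a Siegel half-space, or $M$ is equivariantly equivalent to a $G$-invariant domain in $G^{\CC}/K^{\CC}$ that contains the totally real orbit $G/K$. The second conclusion holds whenever $C(\fg)=0$.
\end{theorem}

\pf By Proposition \ref{halfspace} we may assume that no element of $C(\fg)$ generates a closed non-compact subgroup. We proceed in four steps. In the first three, linearity is used only through the decomposition (\ref{KS}).
\smallskip

\noindent(I). {\it $M$ is contractible.} We have $C(\fs)=0$, so by Theorem \ref{solvable} all $S$-orbits are totally real of dimension $n$. Thus $\fs^{\CC}$ maps isomorphically onto every tangent space. Hence $M$ is a single leaf of $S$, and the manifold $\Omega$ constructed from $S$ covers $M$. As $M$ is simply connected, Proposition \ref{polar} shows that it is diffeomorphic to the product of $S$ and a star-shaped set.
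\smallskip

\noindent(II). {\it $C(\fg)=0$.} Suppose not. A non-zero nilpotent element of a simple ideal generates a closed non-compact subgroup. So by Proposition \ref{cone} some non-zero element of $\fz$ generates a relatively compact subgroup. Then the closure of $\exp\fz$ has a non-trivial maximal torus. This torus is normal in $G$, hence central. An involution in it has a fixed point in $M$, by (I) and Smith's theorem. Being central, the involution fixes an entire $S$-orbit, which is totally real of dimension $n$. So it is the identity, a contradiction.
\smallskip

\noindent(III). {\it $K$ has a fixed point.} From now on $\Omega$ and $H$ are constructed from $G$. The principal $H$-bundle $\Omega\to M$ has contractible base, and $\Omega$ is homotopy equivalent to $K$ by (II) and Proposition \ref{polar}. Hence $H$ is connected and homotopy equivalent to $K$. So a maximal compact subgroup $L\subset H$ has $\dim L=\dim K$. By Proposition \ref{fixed} some isotropy subgroup of $G$ has dimension at least $\dim K$, and it is therefore conjugate to $K$.

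Moving the base point, we may assume that $G_x=K$. The orbit $Gx=Sx$ is totally real of dimension $n$. In particular, $G$ acts effectively on $G/K$, and the connected group $H$ has Lie algebra $\fk^{\CC}$.
\smallskip

\noindent(IV). {\it The embedding.} Define $\Pi:\Omega\to G^{\CC}$ by sending the germ $E(g,X)$ to the group element $g\exp(iX)$. The differential of $(g,X)\mapsto g\exp(iX)$ is given by the same formula in $\Omega$ and in $G^{\CC}$. Hence $\Pi$ is locally biholomorphic, and $\Pi(\exp(Z)\omega)=\exp(Z)\Pi(\omega)$ whenever the left-hand side is defined. It follows that $\Pi(\omega h)=\Pi(\omega)\Pi(h)$ for $h\in H$, and that $\Pi(H)=K^{\CC}$. So $\Pi$ induces an equivariant local biholomorphism $M=\Omega/H\to G^{\CC}/K^{\CC}$, and it suffices to show that $\Pi$ is injective.

Let $\Pi(\omega')=\Pi(\omega)$. By Proposition \ref{polar} at the point $\omega(x)$, we can write $\omega'=g\exp(iX)\omega$. Then $g\exp(iX)=e$ in $G^{\CC}$. Complex conjugation gives $g\exp(-iX)=e$, so $\exp(2iX)=e$. Thus $\ad X$ is semisimple with eigenvalues in $\pi\ZZ$, and Lemma \ref{lifetime}(ii) shows that $X$ is central. Now $G^{\CC}$ is the quotient of ${\bf G}$ by a discrete subgroup that is fixed pointwise by conjugation. Therefore $\exp(4iX)=e$ in ${\bf G}$. Since the connected center of ${\bf G}$ is a vector group, $X=0$. Hence $g=e$ and $\omega'=\omega$.\qed

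Let $G$ be a connected semisimple Lie group. Write $\fg=\fg_1\oplus\fg_2$, where $\fg_2$ is the sum of the non-compact simple ideals of Hermitian type. Let ${\cal X}_1$, ${\cal X}_2$ be the corresponding symmetric spaces of non-compact type, and put
$$
\nu(G):=\dim_{\RR}{\cal X}_1+\tfrac12\dim_{\RR}{\cal X}_2.
$$

\begin{theorem}\label{semisimple}\sl
Let a connected semisimple Lie group $G$ act by holomorphic transformations, with discrete kernel, on an $n$-dimensional hyperbolic manifold $M$ that is Stein or taut. Then:

\noindent(i) $n\ge\nu(G)$, and the same inequality holds for such actions on arbitrary bounded domains in $\CC^n$;

\noindent(ii) $n=\nu(G)$ if and only if $M$ is equivariantly equivalent to $M_1\times D$, where $M_1$ is an invariant domain with ${\cal X}_1\subset M_1\subset\Xi({\cal X}_1)$, and $D$ is the bounded symmetric domain given by an invariant complex structure on ${\cal X}_2$.

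In particular, a group $G$ without compact factors acts with discrete kernel on some $n$-dimensional hyperbolic Stein manifold if and only if $n\ge\nu(G)$.
\end{theorem}

\pf (i) Let $\fg=\fk\oplus\fp$ be a Cartan decomposition. Choose an involution $\iota$ of $\fg$ that preserves it, is the identity on $\fg_1$, and induces an antiholomorphic involution of ${\cal X}_2$. For instance, on $\fg_2$ one can take the Chevalley involution that acts as $-1$ on a compact Cartan subalgebra. With this choice $\iota=-1$ on the center of $\fk$. The fixed subalgebra $\fg'=\fk'\oplus\fp'$ is reductive, and $\dim\fp'=\nu(G)$.

The average of $X\in\fg$ over the compact group generated by $\ad\fk$ is the projection of $X$ to the center of $\fk$. For $X\in\fg'$ this projection is zero. So (\ref{average}), applied to $C(\fg)$, gives $C(\fg')=0$.

Let $S'\subset\Aut(M)$ be the connected subgroup corresponding to an Iwasawa subalgebra $\fa'\oplus\fn'$ of $\fg'$. Its image under the adjoint representation of $\Aut(M)$ is a connected real triangular group of the same dimension. Such a group is closed and simply connected, and hence so is $S'$. By Theorem \ref{solvable} the $S'$-orbits are totally real. Their dimension is $\nu(G)$, so $n\ge\nu(G)$.

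An action on a bounded domain extends to its envelope of holomorphy. The envelope is Stein, and it is hyperbolic because it is spread over a bounded domain. This proves (i).

(ii) Suppose that $n=\nu(G)$. The universal cover $\tilde M$ is again hyperbolic and Stein or taut, and $\fg$ lifts to it. Let $G'\subset\Aut(\tilde M)$ be the connected subgroup with Lie algebra $\fg'$. Since $\fk'$ is the fixed algebra of an involution of $[\fk,\fk]$, it generates a compact subgroup $K'$. Thus $G'=K'S'$ is closed and has a decomposition (\ref{KS}). Steps (I)--(III) above show that $G'$ acts effectively on $G'/K'$. So $G'$ is the product of a vector group and a centerless semisimple group, and it is linear. Theorem \ref{critical} now realizes $\tilde M$ as a domain in
$$
G'^{\CC}/K'^{\CC}=P_1\times P_2,
$$
where $P_1$ is the complexification of ${\cal X}_1$ and $\dim_{\CC}P_2=\frac12\dim_{\RR}{\cal X}_2$.

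Assume first that $\fg_2=0$. The deck transformations of $\tilde M\to M$ commute with $G'$, so they act freely on the non-empty set of $K'$-fixed points in $\tilde M$. The $K'$-fixed points in $P_1$ form an algebraic set, which is finite because $\fk$ annihilates no non-zero vector of $\fp$. So the deck group is finite. It acts freely on the contractible manifold $\tilde M$, hence it is trivial. By step (I), $M$ is a single leaf of $S'=AN$, and therefore $M\subset A^{\CC}N^{\CC}x_0$. As $M$ is connected and $G$-invariant, (\ref{iwasawa}) gives $M\subset\Xi({\cal X}_1)$.

In the general case, the fields in $\fg_2$ commute with $\fg_1^{\CC}$. Their values at a point of $\tilde M$ are thus annihilated by the linear isotropy action of $\fg_1^{\CC}$, so they have no component along $P_1$. Let $G_2\subset G$ be the subgroup with Lie algebra $\fg_2$. Its Iwasawa subgroup acts freely and has real dimension $2\dim_{\CC}P_2$. It follows that all $G_2$-orbits in $M$ are complex and have the dimension of ${\cal X}_2$. Their isotropy algebras are compactly embedded, so each orbit is a copy of ${\cal X}_2=G_2/K_2$.

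The fixed point set $M_1$ of $K_2$ is a closed complex submanifold that meets each of these orbits once and transversally. Hence $(y,gK_2)\mapsto gy$ is a diffeomorphism $M_1\times{\cal X}_2\to M$. There are only finitely many invariant complex structures on ${\cal X}_2$, so the one induced on the orbit of $y$ does not depend on $y$. For this structure the diffeomorphism is biholomorphic. The case already treated, applied to $M_1$, gives the description in (ii). The converse is clear.

For the last statement, take the product of $\Xi({\cal X}_1)\times D$ with a polydisk.\qed

We conclude with the situation studied in \cite{I1} for $n=2$, where the group has a real hypersurface orbit.

\begin{corollary}\label{cohom}\sl
Let $M$ be a contractible hyperbolic manifold of dimension $n\ge2$ that is Stein or taut. Suppose that a closed connected linear subgroup $G\subset\Aut(M)$ has a real hypersurface orbit. Then $M$ is equivalent either to a Siegel half-space, or to an invariant neighborhood of $G/K$ in $G^{\CC}/K^{\CC}$, where $G/K$ is the Euclidean space $\RR^n$ or a non-compact symmetric space of rank one.
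\end{corollary}

\pf By Abels' theorem \cite{A}, $M=G\times_KF$, where $F$ is a contractible $K$-manifold with an orbit of codimension 1. By \cite{M}, $F$ is either a line with trivial action, or a representation space in which $K$ is transitive on spheres. Let $x\in F$ be a fixed point. Using a $K$-invariant Hermitian form, identify $F$ with the normal space to $Gx$ in $T_xM$. In view of Theorem \ref{large} we may assume that $\dim G/K\le n$, so that $\dim F\ge n\ge2$. Since $F$ is irreducible, either $iF=F$ or $F\cap iF=0$.

In the first case the orbit $Gx$ is complex. If it is a point, then $M$ is the ball \cite{GK}, which is a Siegel half-space. Otherwise it is an orbit of the group $S$ from (\ref{KS}) that is not totally real, and Theorem \ref{solvable} and Proposition \ref{halfspace} apply.

In the second case $\dim F=\dim G/K=n$, and $T_x(Gx)\simeq T_xM/F\simeq F$ as $K$-modules. So $G/K$ is a contractible two-point homogeneous space, and it is therefore Euclidean or symmetric of rank one \cite[Section 8.12]{Wo}. Theorem \ref{critical} gives the conclusion.\qed

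\end{document}
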